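\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\JJ}{\mathbb J}
\newcommand{\spi}{\mathcal S}
\newcommand{\spm}{\mathcal S_-}
\newcommand{\G}{\ensuremath{\operatorname{G_2}}}
\newcommand{\SP}{\ensuremath{\operatorname{Spin}(7)}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Calibrated submanifolds with degenerate projection]{Calibrated
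submanifolds with degenerate projection in non-compact manifolds of
special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karigiannis and Min-Oo determined when certain vector subbundles of the
Stenzel and Bryant-Salamon manifolds are calibrated. We remove their
ansatz, and assume only that the projection to the base drops rank. In
$T^*(S^n)$ we characterize all special Lagrangians with this property.
They are conormal bundles of austere submanifolds, translated by a
closed $1$-form which satisfies two further austerity conditions. In
the Bryant-Salamon \SP\ manifold we show that a $4$-fold lying over a
surface is Cayley if and only if the surface is minimal and the
$4$-fold is a complex hypersurface in a certain holomorphic rank $2$
bundle. This gives complete Cayley submanifolds in infinite-dimensional
families, and realizes every complex surface singularity in $\C^3$ as a
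Cayley singularity. We also treat the \G\ manifolds, and obtain a
classification of the calibrated affine subbundles of all four
Bryant-Salamon manifolds.
\end{abstract}

\maketitle

\section{Introduction} \label{introsec}

One of the first constructions in calibrated geometry is due to Harvey
and Lawson~\cite{HL}: the conormal bundle of $X \subset \R^n$ is special
Lagrangian exactly when $X$ is austere. Analogues in $\R^7$ and $\R^8$
were found in~\cite{IKM}. Several of the basic complete metrics of
special holonomy also live on vector bundles, namely Stenzel's
Calabi-Yau metric~\cite{St} on $T^*(S^n)$ and the metrics of Bryant and
Salamon~\cite{BS} on $\wedge^2_-(S^4)$, $\wedge^2_-(\CP^2)$, $\spi(S^3)$
and $\spm(S^4)$. Karigiannis and Min-Oo~\cite{KM} proved that the
conormal bundle of $X \subset S^n$ is special Lagrangian for the Stenzel
metric if and only if $X$ is austere. They also attached to a surface
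in a four-dimensional base certain subbundles, which are associative or
Cayley when the surface is minimal, and coassociative when it is
superminimal.

Later work has enlarged the ansatz. Ionel and Ivey~\cite{II} treated
conormal bundles in $T^*(\CP^n)$. In flat space, Borisenko~\cite{Bo},
Karigiannis and Leung~\cite{KLe}, and Ivey and Karigiannis~\cite{IK}
translated the subbundles by sections of their complements.
Merkel~\cite{Me} did this for the subbundles of~\cite{KM}. She found
that holomorphic or parallel sections are allowed in the exceptional
cases, and that no translation is allowed in her model of the Stenzel
manifold. In all these papers the shape of the fibres is prescribed in
advance. Here we prescribe only the dimension of the image in the base,
which we call the \emph{rank} of the submanifold.

Section~\ref{reviewsec} fixes terminology and recalls the linear
algebra that we need.

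In Section~\ref{stenzelsec} we characterize all special Lagrangians of
rank less than $n$ in $T^*(S^n)$ (Theorem~\ref{slagthm}). In symplectic
coordinates they are the bundles $N^*(X) + \mu$, where $\mu$ is a closed
$1$-form on $X$, the sum of $\nabla \mu$ and any shape operator of $X$
has symmetric spectrum, and the leaves of $\ker \mu$ are austere in
$S^n$. The case $\mu = 0$ is Theorem~3.1 of~\cite{KM}. Unlike that
theorem, ours uses the Ricci-flat equation, through the complex branch
points of its solution. There are compact $X$ of every dimension with
$\mu \neq 0$. We list all such pairs of dimension at most two, which
settles the case of $T^*(S^3)$ explicitly.

In Section~\ref{exceptionalsec} we turn to the Bryant-Salamon metrics.
The main result there is Theorem~\ref{cayleythm}. Over a minimal
surface in $S^4$, the spinor bundle is a holomorphic bundle $\lambda
\oplus \lambda$, and \emph{every} complex surface in its total space is
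Cayley. Apart from the fibres, there are no other Cayley submanifolds
of rank at most two. The examples of~\cite{KM} are the two summands,
and those of~\cite{Me} are their translates. The same description holds
for coassociatives over surfaces in $\spi(S^3)$. In $\wedge^2_-(S^4)$
and $\wedge^2_-(\CP^2)$, by contrast, we show that the fibres and
Merkel's examples exhaust the submanifolds of rank at most two. We also
prove that no calibrated line bundle, linear or affine, lies over a
hypersurface. This completes the list of calibrated affine subbundles.

In Section~\ref{examplessec} we use these results to construct complete
Cayley submanifolds, and we address the questions on deformations and
singularities raised at the end of~\cite{KM}. One case is not
classified in this paper: submanifolds of the Bryant-Salamon manifolds
whose fibres are curves other than straight lines and whose image has
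dimension one less than their own (for associatives in $\wedge^2_-$
these do not occur). We show that in $\spm(S^4)$ this class is very
large.

\emph{Remark.} Ball and Madnick~\cite{BM} constructed associatives in
the squashed $7$-sphere from a pseudoholomorphic curve in $\CP^3$ and a
meromorphic function. The idea of rotating the ruling by such a
function is theirs, and the vector subbundles in
Corollary~\ref{affinecor} are the counterparts of their cones in the
smooth Bryant-Salamon manifold.

\section{Review of Calibrated Geometries} \label{reviewsec}

We call a submanifold calibrated if it is locally calibrated for one of
its two orientations. The following facts are all in~\cite{HL}.

{\bf I.} In a Hermitian vector space with K\"ahler form $\omega$, the
$4$-planes calibrated by $\frac12 \omega^2$ are the complex ones.

{\bf II.} A Lagrangian $L$ in a Calabi-Yau manifold $(M, \omega,
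\Omega)$ is special Lagrangian if the argument of $\Omega|_L$, called
the phase, is locally constant. We allow any phase.

{\bf III.} Let $\ph$ be a \G\ form and $T$ a unit vector. Then $T \hk
\ph$ is the K\"ahler form of a complex structure on $T^\perp$. A
$3$-plane containing $T$ is associative if and only if it meets
$T^\perp$ in a complex line. In particular an associative plane is
determined by any $2$-plane in it. A $4$-plane is coassociative if and
only if $\ph$ vanishes on it.

{\bf IV.} Let $\Phi$ be a \SP\ form. A Cayley plane is determined by
any $3$-plane in it. A $4$-plane orthogonal to a vector $e \neq 0$ is
Cayley if and only if $e \hk \Phi$ vanishes on it.

\begin{defn}
Let $\pi$ be the projection of a vector bundle $M$. An immersed
submanifold $L \subset M$ has \emph{rank $p$} if $\pi|_L$ has constant
rank $p$. It is \emph{ruled} if, in addition, the fibres of $\pi|_L$
are locally open subsets of affine subspaces of positive dimension. An
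\emph{affine subbundle} is a smooth family of such subspaces over an
immersed submanifold of the base.
\end{defn}

A submanifold of rank $p$ locally submerses onto a $p$-dimensional
submanifold of the base, and we say that it \emph{lies over} the
latter. Constancy of the rank is no real restriction. Calibrated
submanifolds of the manifolds considered here are real analytic, so a
connected one has constant rank on a dense open set.

\section{Special Lagrangians in $T^*(S^n)$ with the Stenzel metric}
\label{stenzelsec}

Let $n \geq 2$. Following Sz\"oke~\cite{Sz}, write the points of the
quadric $Q = \{ z \in \C^{n+1} : z \cdot z = 1 \}$ as
\begin{equation*}
z = x \cosh t + i w \sinh t, \qquad t \geq 0,
\end{equation*}
with $x, w \in \R^{n+1}$ orthonormal. The holomorphic volume form is
$\Omega = \det(z, \cdot, \ldots, \cdot)$, and the K\"ahler form is
$\omega = i \partial \bar\partial U(|z|^2)$ for a function $U$. Since
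$|z|^2 = \cosh 2t$ and $\imag(\bar z \cdot dz) = - \sinh 2t \, (w \cdot
dx)$, we have
\begin{equation*}
\omega = - d(\xi \cdot dx), \qquad \xi = r(t) w, \qquad r(t) =
U'(\cosh 2t) \sinh 2t.
\end{equation*}
After scaling the metric, Stenzel's Ricci-flat equation~\cite{St} says
that
\begin{equation} \label{odeeq}
r^n = W(t), \qquad W(t) = n \int_0^t (\sinh \tau \cosh \tau)^{n-1} \,
d\tau .
\end{equation}
Thus $r$ extends to an odd analytic diffeomorphism of $\R$ with $r'(0)
= 1$. \emph{We identify $Q$ with $T^*(S^n)$ by $z \mapsto (x, \xi)$},
so that $\omega$ is the canonical symplectic form. This differs from
the identification $z \mapsto (x, tw)$ of~\cite{KM, Me} by a radial
change of variable, which affects neither $\pi$ nor conormal bundles.
We identify vectors and covectors by the round metric. Put
\begin{equation} \label{abeq}
a = r \coth t, \qquad h = \frac{dr}{dt} = \Bigl( \frac{\sinh t \cosh
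t}{r} \Bigr)^{n-1}, \qquad b = \frac{h - a}{r^2}.
\end{equation}
These are real analytic functions of $r^2 = |\xi|^2 \in [0, \infty)$.
As $r \to \infty$ we have $a/r \to 1$ and $h/r \to 2(n-1)/n$, so $b \to
0$.

We write a tangent vector at $(x, \xi)$ as $(Y, V)$, where $Y = \dot x$
and $V$ is the covariant derivative of $\xi$. Let $G = a \Id + b \, \xi
\xi^T$ on $T_x S^n$. It equals $h$ on $\xi$ and $a$ on $\xi^\perp$, so
it is positive definite.

\begin{lem} \label{omegalem}
There is a positive function $c$ of $|\xi|$ such that
\begin{equation*}
\Omega \bigl( (Y_1, V_1), \ldots, (Y_n, V_n) \bigr) = c \det ( G Y_1 +
i V_1, \ldots, G Y_n + i V_n ).
\end{equation*}
\end{lem}
\begin{proof}
Suppose $\xi \neq 0$, and split $Y = Y_0 w + Y'$ and $V = V_0 w + V'$
orthogonally. Then $\dot t = V_0 / h$ and $\dot w = V'/r - Y_0 x$. With
$w^* = w \cosh t - i x \sinh t$ this gives
\begin{equation*}
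\dot z = \frac{1}{h} (h Y_0 + i V_0) \, w^* + \frac{\sinh t}{r} (a Y' +
i V').
\end{equation*}
As $z \wedge w^* = x \wedge w$, the formula holds with $c = h^{-1}
(\sinh t / r)^{n-1}$. It extends to $\xi = 0$ by continuity.
\end{proof}

The next lemma says that $a$, $b$ and $r$ satisfy no relation of the
kind that the special Lagrangian equation could produce.

\begin{lem} \label{independencelem}
Let $n \geq 3$. Let $P_0, P_1$ be polynomials in two variables of total
degree at most $n$, with $P_1$ of degree at most $n-3$ in the first
variable. If
\begin{equation} \label{relationeq}
P_0(a, r) + b \, P_1(a, r) = 0
\end{equation}
for all $t$ in an interval of $(0,\infty)$, then $P_0$ and $P_1$ are
zero.
\end{lem}
\begin{proof}
We first claim that the entire function $W$ has zeros $t_1, \ldots,
t_{n-2} \in \C$ such that $\sinh 2 t_j \neq 0$ and the numbers $y_j =
\coth t_j$ are distinct.

Suppose $n = 2k+2$. In the variable $\zeta = \cosh 2t$, the function
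$W$ is a nonzero multiple of $\int_1^\zeta (\eta^2 - 1)^k d\eta$. This
polynomial has degree $2k+1$, vanishes to order $k+1$ at $1$, and does
not vanish at $-1$. Its other $k$ roots are simple, because its
derivative vanishes only at $\pm 1$. Each of them gives two values of
$y$, through $y^2 = (\zeta+1)/(\zeta-1)$. This yields $2k = n-2$
distinct values.

Suppose $n$ is odd. Then $W(t + i\pi/2) = W(t) + \kappa$ with $\kappa
\neq 0$, since $W'$ has period $i\pi/2$ and an even power of the sine
has nonzero mean. Hence $0$ is the only common zero of $W$ and $\sinh
2t$, and no two zeros of $W$ are congruent modulo $i\pi$. It remains to
see that $W$ has infinitely many zeros. If not, Hadamard's theorem
makes it a polynomial times $e^{\alpha t}$. Since $W$ is odd we get
$\alpha = 0$, whereas $W$ grows exponentially. This proves the claim.

Now continue $r$, and with it~\eqref{relationeq}, analytically along a
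path to a punctured neighbourhood of $t_j$. The zero $t_j$ of $W$ is
simple, so there $t = t_j + O(r^n)$ is a holomorphic function of $r$.
By~\eqref{abeq},
\begin{equation*}
a = y_j r + O(r^{n+1}),
\end{equation*}
and $b$ has a pole of order exactly $n+1$ at $r = 0$.
Therefore~\eqref{relationeq} gives $P_1(a, r) = O(r^{n+1})$, and so
$P_1(y_j r, r) = O(r^{n+1})$. The left side is a polynomial of degree
at most $n$, so it is zero. Thus $P_1$, as a polynomial in its first
variable, has the $n-2$ distinct roots $y_j r$. Hence $P_1 = 0$.

We are left with $P_0(a,r) = 0$. The same argument shows that $P_0$ is
divisible by $a - y_1 r$. As $r (\coth t - y_1)$ is not identically
zero, the quotient again vanishes along the curve. By induction on the
degree, $P_0 = 0$.
\end{proof}

Let $X^p$ be a submanifold of $S^n$, with shape operators $A^\nu(e) =
(\overline\nabla_e \nu)^T$. Call a symmetric operator $B$
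\emph{austere} if $B$ and $-B$ have the same eigenvalues with
multiplicity. Equivalently, $\det(y \Id + iB)$ is real for all $y \in
\R$. The submanifold $X$ is austere if every $A^\nu$ is. For a $1$-form
$\mu$ on $X$ put
\begin{equation*}
N^*(X) + \mu = \{ (x, \mu_x + \nu) : x \in X, \ \nu \in N_x X \}.
\end{equation*}

\begin{defn} \label{doublydefn}
The pair $(X, \mu)$ is \emph{doubly austere} if $d\mu = 0$ and
\begin{enumerate}
\item[(a)] $B^\nu = \nabla \mu + A^\nu$ is austere for every normal
vector $\nu$;
\item[(b)] where $\mu \neq 0$, the leaves of $\ker \mu$ are austere
submanifolds of $S^n$.
\end{enumerate}
\end{defn}

Letting $\nu \to \infty$ in (a) shows that $X$ is austere. The normal
vectors of a leaf are the vectors $c\mu + \nu$, and the corresponding
shape operator is the compression of $c \nabla \mu + A^\nu$ to
$\mu^\perp$. By scaling and continuity, (b) therefore says that the
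compression $C^\nu$ of $B^\nu$ to $\mu^\perp$ is austere for every
$\nu$.

\begin{thm} \label{slagthm}
Let $L^n \subset T^*(S^n)$ have rank $p < n$. Then $L$ is special
Lagrangian for the Stenzel metric if and only if it is locally an open
subset of $N^*(X) + \mu$ for a doubly austere pair $(X^p, \mu)$. For
such a pair, all of $N^*(X) + \mu$ is special Lagrangian, with phase
$\pm i^{n-p}$.
\end{thm}
\begin{proof}
We begin with a standard step. Suppose $L$ is Lagrangian and lies over
$X$. Locally $\xi \cdot dx|_L = df$. This form vanishes on vertical
vectors, so $f$ descends to $X$, and the tangential part of $\xi$ is
$\mu = df$. Thus $L$ lies in $N^*(X) + \mu$, and is open in it by
dimension. Conversely $N^*(X) + \mu$ is Lagrangian whenever $d\mu = 0$.

The tangent space at $\xi = \mu + \nu$ is spanned by the vectors $(0,
\eta)$ with $\eta$ normal to $X$, and $(e, B^\nu e)$ with $e$ tangent
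to $X$. By Lemma~\ref{omegalem}, the value of $\Omega$ on a basis is a
nonzero real multiple of $i^{n-p} \Delta$, where
\begin{equation} \label{deltaeq}
\begin{aligned}
\Delta &= \det{}_{TX} ( a \Id + b \, \mu \mu^T + i B^\nu ) \\
&= \det ( a \Id + i B^\nu ) + b \, |\mu|^2 \det ( a \Id + i C^\nu ).
\end{aligned}
\end{equation}
Here $r^2 = |\mu|^2 + |\nu|^2$, and the last term is omitted where $\mu
= 0$. If the pair is doubly austere then $\Delta$ is real. It is never
zero, because $G_X = a \Id + b \, \mu\mu^T$ is positive definite. This
proves sufficiency and the statement about the phase.

For necessity, fix $x \in X$. An argument of $\Delta$ is
\begin{equation*}
\Theta(\nu) = \tr \arctan \bigl( G_X^{-1/2} B^\nu G_X^{-1/2} \bigr),
\end{equation*}
which is a real analytic function on $N_x X$. It is constant on an open
subset, and hence constant. Let $\nu$ be a unit normal vector. As $s
\to \pm\infty$ we have $G_X/|s| \to \Id$ and $B^{s\nu}/|s| \to \pm
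A^\nu$, so that $\Theta(s\nu) \to \pm \tr \arctan A^\nu$. The two
limits are both equal and opposite. Therefore $\Theta \equiv 0$, and
$\Delta$ is real. If $p \leq 1$ this says that $B^\nu = 0$, and we are
done.

Let $p \geq 2$, so that $n \geq 3$. Define polynomials
\begin{equation*}
F_0(y, s) = \imag \det ( y \Id + i B^{s\nu} ), \qquad F_1(y, s) =
|\mu|^2 \imag \det ( y \Id + i C^{s\nu} ),
\end{equation*}
with $F_1 = 0$ if $\mu_x = 0$. Both have total degree at most $p$. The
coefficient of $y^{p-1}$ in the second determinant is real, so $F_1$
has degree at most $p - 2 \leq n-3$ in $y$. By~\eqref{deltaeq},
\begin{equation*}
F_0(a, s) + b \, F_1(a, s) = 0 \qquad \text{for all } s \in \R.
\end{equation*}
Write $F_k = F_k^+(y, s^2) + s F_k^-(y, s^2)$. Since $a$ and $b$ are
even in $s$, the pairs $(F_0^+, F_1^+)$ and $(F_0^-, F_1^-)$ each
satisfy the same relation. Substituting $s^2 = r^2 - |\mu_x|^2$ does
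not raise degrees, so Lemma~\ref{independencelem} shows that all four
polynomials vanish. Thus $B^{s\nu}$ and $C^{s\nu}$ are austere for all
$s$ and $\nu$, as required.
\end{proof}

\begin{rmk}
Merkel~\cite{Me} proved that the translate of $N^*(X)$ by $\mu$ is
Lagrangian only for $\mu = 0$. She translates in the coordinates $(x,
tw)$, in which the fibres of our submanifolds are curved when $\mu \neq
0$. So there is no conflict. In $\C^3$, any harmonic function on any
minimal surface gives a special Lagrangian translate~\cite{Bo}. The
next result shows how much more restrictive the Stenzel metric is.
\end{rmk}

\begin{prop} \label{lowdimprop}
Let $(X^p, \mu)$ be doubly austere, with $X$ connected, $p<n$, and $\mu
\not\equiv 0$. Then $\mu$ has no zeros. If $p = 1$, then $X$ is part of
a great circle and $\mu$ is parallel. If $p = 2$, then up to congruence
the pair is locally
\begin{equation} \label{helicoideq}
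x(s, \theta) = ( e^{i\alpha\theta} \cos s, \ e^{i\beta\theta} \sin s )
\in S^3 \subset S^n, \qquad \mu = d\theta,
\end{equation}
for real constants $(\alpha, \beta) \neq (0,0)$. All these pairs of
dimension one and two are doubly austere.
\end{prop}
\begin{proof}
Locally $\mu = df$. By (a), $X$ is minimal and $f$ is harmonic, so both
are analytic. Subtracting $\tr C^0 = 0$ from $\tr B^0 = 0$ gives
$\nabla^2 f(\nabla f, \nabla f) = 0$. That such a function has no
critical points is a phenomenon going back to Aronsson~\cite{Ar}, and
here it is elementary. At a critical point, the leading nonconstant
Taylor term $P$ of $f$ in normal coordinates has degree $k \geq 2$ and
satisfies $D^2 P(DP, DP) = 0$. At a point $y$ of the unit sphere where
$|P|$ is largest we have $DP = k P(y) y$, so the left side is $k^3
(k-1) P(y)^3 \neq 0$. This is a contradiction.

The case $p=1$ is immediate. For $p = 2$ the conditions say that $X$ is
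minimal, $f$ is harmonic, and the level curves of $f$ are great
circles. Parametrize an orthogonal trajectory $\gamma$ of these circles
by $\theta = f$. Then
\begin{equation*}
x = \gamma(\theta) \cos s + \delta(\theta) \sin s,
\end{equation*}
with $\gamma, \delta$ orthonormal and $\gamma' \cdot \delta = 0$. The
metric is $ds^2 + E \, d\theta^2$ with $E = |x_\theta|^2$, and $\theta$
is harmonic exactly when $E_\theta = 0$. This means that the Gram
matrix of $\gamma', \delta'$ is constant. After a translation of $s$ it
is diagonal, so $E = \alpha^2 \cos^2 s + \beta^2 \sin^2 s$. The minimal
surface equation now reads
\begin{equation*}
x_{\theta\theta} = - E x - \tfrac12 E_s x_s = - \alpha^2 \gamma \cos s
- \beta^2 \delta \sin s,
\end{equation*}
that is, $\gamma'' = -\alpha^2 \gamma$ and $\delta'' = -\beta^2
\delta$. As $\gamma, \gamma', \delta, \delta'$ are mutually orthogonal,
we obtain~\eqref{helicoideq}. The same computation proves the converse.
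\end{proof}

Thus a special Lagrangian of rank less than $3$ in $T^*(S^3)$ is
locally a fibre, the conormal bundle of a minimal surface, or a
translated conormal bundle over a great circle or over one of Lawson's
helicoids~\cite{La}. For any $n$, the proposition also shows that $\mu
= 0$ whenever $X$ is compact and connected with $\chi(X) \neq 0$ or
$b_1(X) = 0$.

There are compact examples with $\mu \neq 0$ in every dimension. For
nonzero integers $\alpha_k$, immerse $S^1 \times S^{p-1}$ in $S^{2p-1}
\subset S^n$ by
\begin{equation*}
(\theta, y) \mapsto ( e^{i\alpha_1\theta} y_1, \ldots,
e^{i\alpha_p\theta} y_p ), \qquad \text{and take } \mu = c \, d\theta.
\end{equation*}
The leaves are great spheres. Consider complex conjugation on $\C^p$,
extended by $-1$ on its orthogonal complement. It fixes each point with
$\theta = 0$, preserves $X$, and reverses $\mu$ and all normal vectors
there. So it conjugates $B^\nu$ to $-B^\nu$. The circle action gives
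the same conclusion at every point. We obtain complete immersed special
Lagrangians which deform $N^*(X)$ and are not exact for $c \neq 0$.
These particular examples can also be reached by Joyce's method of
perpendicular symmetries~\cite{J}, in the form given by
Ochiai~\cite{Oc}.

\section{Calibrated submanifolds for the Bryant-Salamon metrics}
\label{exceptionalsec}

In this section $M$ is a bundle of forms or spinors, and $TM = \mathcal
H \oplus \mathcal V$ is the splitting given by the Levi-Civita
connection. The metric is $u^2 g_{\mathcal H} + v^2 g_{\mathcal V}$ for
positive functions $u, v$ on $M$. For each of the four complete
Bryant-Salamon metrics (see~\cite{BS}, and also~\cite{KLo, Tr}) there
are constants $c_0, c_1 > 0$ such that, at a point $w \in M$,
\begin{equation} \label{ratioeq}
u^2 / v^2 = c_0 + c_1 |w|^2 .
\end{equation}
We need~\eqref{ratioeq} only for the statements about ruled
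submanifolds. Everything else holds for any base metric and any $u, v$.

Let $X^4$ be an oriented Riemannian manifold with oriented orthonormal
frame $e_0, \ldots, e_3$. We use the same symbols for horizontal lifts.
For $(k,l,m)$ a cyclic permutation of $(1,2,3)$, put $\omega_k = e^{0k}
- e^{lm} = \langle J_k \cdot, \cdot \rangle$. Then $J_1 J_2 = - J_3$.
We identify $\wedge^2_-(X)$ with the span of the $J_k$, taken to be
orthonormal.

Let $\Sigma \subset X$ be an oriented surface, with complex structure
$j$ and second fundamental form $\II$. Choose $e_0$ and $e_1 = j e_0$
tangent to $\Sigma$. Then $J = J_1$ and $F = \spn(J_2, J_3)$ do not
depend on the frame. We make $F$ a complex line bundle by $B \mapsto
-JB$, and a holomorphic one by its induced connection. Restriction to
$T\Sigma$ identifies $F$ with $K_\Sigma \otimes N\Sigma$. The surface
is \emph{superminimal} (for this orientation of $X$) if $\nabla J = 0$
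along it. The first lemma is due to Eells and Salamon~\cite{ES}.

\begin{lem} \label{eslem}
For $0 \neq Y \in T_x\Sigma$, the element $D_Y = \nabla_{jY} J + J
\nabla_Y J$ of $F$ vanishes if and only if the mean curvature vanishes
at $x$.
\end{lem}
\begin{proof}
For tangent $Z$ we have $(\nabla_Y J) Z = \II(Y, jZ) - J \, \II(Y, Z)$.
Hence $D_Y Y = \II(jY, jY) + \II(Y, Y)$. Nonzero elements of $F$ are
invertible.
\end{proof}

The second lemma will exclude line bundles over hypersurfaces. Let
$q(S) = \frac12 \bigl( (\tr S)^2 - \tr S^2 \bigr)$, which is $\det S$
for $2 \times 2$ matrices.

\begin{lem} \label{lorentzlem}
Let $\mathcal M$ be the space of real traceless $2 \times 2$ matrices,
or of real symmetric $3 \times 3$ matrices. There are no $S_0, S_1 \in
\mathcal M$ and $k_0, k_1 > 0$ with $q(S_0 + s S_1) = k_0 + k_1 s^2$
for all $s$ in an interval.
\end{lem}
\begin{proof}
Otherwise $q$ is positive definite on a $2$-plane in $\mathcal M$. But
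$q \leq 0$ on the symmetric traceless matrices, which form a hyperplane
in $\mathcal M$.
\end{proof}

\subsection{Calibrated submanifolds of $\wedge^2_-(X^4)$}

Let $f_k$ be the vertical vector given by $J_k$, with dual form $f^k$.
The \G\ form is
\begin{equation*}
\ph = v^3 f^{123} + u^2 v \sum_k f^k \wedge \omega_k .
\end{equation*}
That the bundles in (i) and (ii) below are calibrated under the stated
conditions was shown in~\cite{KM} when $\tau = 0$ and $c = 0$, and
in~\cite{Me} in general. The new content is that there is nothing else.

\begin{thm} \label{g2thm}
In $\wedge^2_-(X^4)$ with the Bryant-Salamon structure, the following
hold.
\begin{enumerate}
\item[(i)] A $3$-fold of rank at most two is associative if and only if
it is locally open in a fibre, or in $\R J + \tau$, where $\Sigma$ is
minimal and $\tau$ is a holomorphic section of $F$.
\item[(ii)] A $4$-fold of rank at most two is coassociative if and only
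if it is locally open in $F + cJ$, where $\Sigma$ is superminimal and
$c$ is constant.
\item[(iii)] There is no ruled coassociative of rank three.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P$ be a tangent space of the submanifold $L$.

(i) The space $\mathcal V$ is associative, so $\dim (P \cap \mathcal V)
\geq 2$ forces $P = \mathcal V$. Suppose then that $L$ lies over a
surface $\Sigma$, and choose the frame so that $P \cap \mathcal V = \R
f_1$. The complex structure on $f_1^\perp$ is $J_1$ on $\mathcal H$ and
takes $f_2$ to $f_3$. So $T\Sigma$ is invariant under $J_1$, that is,
$J_1 = \pm J$. The fibres of $L$ are thus segments parallel to $J$, and
$L$ is locally open in $\R J + \tau$ for a section $\tau$ of $F$. At
$sJ + \tau$, the vector of $P \cap J^\perp$ over $Y$ has vertical part
$s \nabla_Y J + \nabla^F_Y \tau$. These vectors form a complex line if
and only if
\begin{equation*}
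s D_Y + ( \nabla^F_{jY} \tau + J \nabla^F_Y \tau ) = 0 .
\end{equation*}
This holds for an interval of $s$ exactly when $\Sigma$ is minimal and
$\tau$ is holomorphic.

(ii) As $\ph|_{\mathcal V} \neq 0$, the rank is two. Choose the frame
so that $P \cap \mathcal V = \spn(f_2, f_3)$. From $\ph(f_2, f_3,
\cdot) = v^3 f^1$ we get $f^1|_P = 0$. Contracting $\ph$ with $f_2$ and
with $f_3$ then shows that $\omega_2$ and $\omega_3$ vanish on
$T\Sigma$, so again $J_1 = \pm J$. Hence $L$ is locally open in $F +
cJ$ for a function $c$. On this bundle $\ph$ restricts to $f^1 \wedge
(v^3 f^{23} + u^2 v \, \omega_1)$, so the condition $f^1|_P = 0$ is
also sufficient. At $\tau + cJ$ it reads $dc = \langle \tau, \nabla J
\rangle$. This holds for an open set of $\tau \in F$ exactly when
$\nabla J = 0$ and $dc = 0$.

(iii) Suppose $L$ is locally $\{ w_0 + sT \}$, where $w_0$ and $T$ are
sections over a hypersurface $Z$ with $|T| = 1$ and $w_0 \perp T$. At a
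point of $Z$, take $e_0$ normal to $Z$ and $f_1 = T$. Then $P$ has the
basis $T$, $E_k = e_k + S e_k$ $(k = 1,2,3)$, where $S$ is the
component of $\nabla w_0 + s \nabla T$ orthogonal to $T$. Over $Z$,
\begin{equation*}
\ph = v^3 f^{123} - u^2 v ( f^1 \wedge e^{23} + f^2 \wedge e^{31} + f^3
\wedge e^{12} ).
\end{equation*}
The vanishing of $T \hk \ph$ on $P$ says that $S^* f^{23} = (u^2/v^2)
e^{23}$. So $S e_1 = 0$, and the remaining $2 \times 2$ block of $S$
has determinant $u^2/v^2$. The equation $\ph(E_1, E_2, E_3) = 0$ says
that this block is traceless. It is affine in $s$, while $u^2/v^2 = c_0
+ c_1 |w_0|^2 + c_1 s^2$. This contradicts Lemma~\ref{lorentzlem}.
\end{proof}

\subsection{Cayley submanifolds of $\spm(S^4)$}

Let $X^4$ be spin. Suitably normalized, Clifford multiplication is a
parallel map which takes the $J_k$ to anticommuting orthogonal complex
structures $I_k$ on $\spm$ with $I_1 I_2 = - I_3$. For a unit spinor
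$f_0$ put $f_k = I_k f_0$. Then $\sigma_k = \langle I_k \cdot, \cdot
\rangle = f^{0k} - f^{lm}$, and the \SP\ form is
\begin{equation} \label{Phieq}
\Phi = u^4 e^{0123} + u^2 v^2 \sum_k \omega_k \wedge \sigma_k + v^4
f^{0123} .
\end{equation}
The quaternionic structure of $\spm$ also provides two parallel
anticommuting complex structures $R_1, R_2$ which commute with every
$I_k$.

For an oriented immersed surface $\Sigma$, let $E = \spm|_\Sigma$, with
the fibrewise complex structure $\Gamma = - I_1$. Give the $6$-manifold
$E$ the almost complex structure $\JJ$ which is $j$ on horizontal
vectors and $\Gamma$ on vertical vectors. It does not involve $u$ or
$v$.

\begin{thm} \label{cayleythm}
In $\spm(X^4)$ with the structure~\eqref{Phieq}, the following hold.
\begin{enumerate}
\item[(i)] If $\Sigma$ is minimal, then $\JJ$ is integrable and makes
$E$ a holomorphic vector bundle $\lambda \oplus \lambda$, where
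$\lambda^2 \cong K_\Sigma \otimes N\Sigma$ as complex line bundles.
Every complex surface in $E$ is Cayley.
\item[(ii)] Every Cayley submanifold of rank at most two is locally
either open in a fibre, or a complex surface in $E$ for a minimal
surface $\Sigma$.
\item[(iii)] If~\eqref{ratioeq} holds, there is no ruled Cayley
submanifold of rank three.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma$ be any oriented surface. The forms $\omega_2$ and
$\omega_3$ vanish on it, and $\sigma_1^2 = -2 f^{0123}$. Hence
\begin{equation*}
\Phi|_E = u^2 v^2 e^{01} \wedge \sigma_1 + v^4 f^{0123} = - \tfrac12 (
u^2 e^{01} - v^2 \sigma_1 )^2 .
\end{equation*}
The $2$-form in parentheses is the K\"ahler form of $\JJ$ for the
induced metric. So a $4$-fold in $E$ is Cayley if and only if its
tangent spaces are $\JJ$-invariant. Let $\hat D_Y \in \spn(I_2, I_3)$
be the image of $D_Y$ under Clifford multiplication. This map is
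parallel and respects products, so
\begin{equation} \label{gammaeq}
\nabla_{jY} \Gamma - \Gamma \nabla_Y \Gamma = - \hat D_Y .
\end{equation}

(i) Define $\bar\partial_Y \psi = \frac12 ( \nabla_Y \psi + \Gamma
\nabla_{jY} \psi )$ on sections of $E$. By~\eqref{gammaeq},
\begin{equation*}
\bar\partial_Y (\Gamma \psi) - \Gamma \bar\partial_Y \psi = \tfrac12 (
\nabla_Y \Gamma + \Gamma \nabla_{jY} \Gamma ) \psi = - \tfrac12 \Gamma
\hat D_Y \psi .
\end{equation*}
When $\Sigma$ is minimal this vanishes, by Lemma~\ref{eslem}. Then
$\bar\partial$ is a complex linear Cauchy-Riemann operator over a
Riemann surface, and so defines a holomorphic structure on $E$. The
equation $\bar\partial \psi = 0$ says precisely that the graph of
$\psi$ is a $\JJ$-holomorphic section. The complex structure of the
total space thus agrees with $\JJ$ on the fibres and along local
holomorphic sections, and therefore everywhere.

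The operator $\bar\partial$ commutes with $\Gamma$, $R_1$ and $R_2$. So
$\lambda_\pm = \{ \psi : \Gamma \psi = \pm R_1 \psi \}$ are
complementary holomorphic subbundles, and $R_2$ is a holomorphic
isomorphism between them. Put $\lambda = \lambda_+$. Elements of
$\spn(I_2, I_3)$ map $\lambda_+$ antilinearly to $\lambda_-$. Hence $F
\cong \operatorname{Hom}(\bar\lambda_+, \lambda_-) \cong \lambda^2$.

(ii) Let $P$ be a tangent space of the Cayley submanifold $L$. The
space $\mathcal V$ is Cayley, so $\dim (P \cap \mathcal V) \geq 3$
forces $P = \mathcal V$. Suppose then that $L$ lies over a surface
$\Sigma$. We have seen that $L$ is $\JJ$-invariant, and we must show
that $\Sigma$ is minimal. Consider the Nijenhuis tensor
\begin{equation*}
\mathcal N(A, B) = [\JJ A, \JJ B] - \JJ [\JJ A, B] - \JJ [A, \JJ B] -
[A, B].
\end{equation*}
Regard sections $\psi$ of $E$ as vertical vector fields. They commute
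with each other, and $[Y, \psi] = \nabla_Y \psi$ for a horizontal lift
$Y$. So $\mathcal N$ vanishes on pairs of vertical vectors, and
by~\eqref{gammaeq}
\begin{equation*}
\mathcal N(Y, \psi) = (\nabla_{jY} \Gamma - \Gamma \nabla_Y \Gamma)
\psi = - \hat D_Y \psi .
\end{equation*}
Since $L$ is $\JJ$-invariant, $\mathcal N(P, P) \subset P$. Take $0
\neq \psi \in P \cap \mathcal V$ and a vector of $P$ lying over $Y \neq
0$. Then $\hat D_Y \psi$ belongs to $P \cap \mathcal V = \spn(\psi, I_1
\psi)$. It also belongs to the orthogonal plane $\spn(I_2 \psi, I_3
\psi)$. Hence $\hat D_Y = 0$, and $\Sigma$ is minimal by
Lemma~\ref{eslem}.

(iii) Write $L = \{ w_0 + sT \}$ over a hypersurface with normal $e_0$,
as in the proof of Theorem~\ref{g2thm}, and take $f_0 = T$. Then $P$
has the basis $T$, $E_k = e_k + \sum_{l=1}^3 S_{lk} f_l$, where the
matrix $S$ is affine in $s$. The Cayley condition is the vanishing on
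$P$ of
\begin{equation*}
e_0 \hk \Phi = u^4 e^{123} + u^2 v^2 \sum_k e^k \wedge \sigma_k .
\end{equation*}
Evaluating on $(T, E_k, E_l)$ shows that $S$ is symmetric. Evaluating
on $(E_1, E_2, E_3)$ gives $q(S) = u^2/v^2 = c_0 + c_1 |w_0|^2 + c_1
s^2$. This contradicts Lemma~\ref{lorentzlem}.
\end{proof}

\subsection{Calibrated submanifolds of $\spi(S^3)$}

Here the \G\ form is $\ph = u^3 e^{123} + u v^2 \sum e^k \wedge
\sigma_k$. Give $X^4 = \R \times S^3$ the product metric, with $e_0$
along $\R$. On $\spm(X) = \R \times \spi(S^3)$ the form $u \, e^0
\wedge \ph + {*\ph}$ is~\eqref{Phieq}. A submanifold $L$ is
coassociative if and only if $\{0\} \times L$ is Cayley, and
associative if and only if $\R \times L$ is Cayley.

\begin{cor} \label{s3cor}
In $\spi(S^3)$ with the Bryant-Salamon structure, the coassociatives of
rank at most two are locally the fibres and the complex surfaces in
$\lambda \oplus \lambda$ over minimal surfaces $\Sigma \subset S^3$,
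where $\lambda^2 \cong K_\Sigma$. The associatives of rank at most one
are locally obtained by parallel transport along a geodesic $\gamma$ of
a curve in a fibre which is complex for Clifford multiplication by
$\dot\gamma$. There are no ruled coassociatives of rank three and no
ruled associatives of rank two.
\end{cor}
\begin{proof}
Apply Theorem~\ref{cayleythm} to $\{0\} \times L$ and to $\R \times L$.
In the associative case, $\R \times \gamma$ is minimal exactly when
$\gamma$ is a geodesic. Moreover $\R \times L$ is tangent to $e_0$, so
it is complex exactly when $L$ is tangent to the horizontal lift of
$\dot\gamma = \pm j e_0$ and has complex fibres.
\end{proof}

\section{Deformations and Singularities of Cayley Submanifolds}
\label{examplessec}

We now work in $\spm(S^4)$ with the Bryant-Salamon metric. Passing to a
double cover if necessary, we take all surfaces to be oriented.

\begin{cor} \label{affinecor}
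Apart from the fibres, the Cayley affine subbundles of $\spm(S^4)$
correspond to triples $(\Sigma, g, \psi)$, where $\Sigma$ is a minimal
surface, $g : \Sigma \to \CP^1$ is holomorphic, and $\psi$ is a
holomorphic section of $\lambda \otimes g^* \mathcal O(1)$. The
subbundle is the translate of $\lambda \otimes g^* \mathcal O(-1)
\subset \lambda \otimes \C^2$ by $\psi$.
\end{cor}
\begin{proof}
By Theorem~\ref{cayleythm} they are the complex surfaces in $\lambda
\otimes \C^2$ whose fibres are affine lines. In suitable local
holomorphic coordinates such a surface is $\{ w = g(\zeta) z +
\psi(\zeta) \}$, and it is complex exactly when $g$ and $\psi$ are
holomorphic. Globally $\psi$ takes values in the quotient bundle, which
is $\lambda \otimes g^* \mathcal O(1)$.
\end{proof}

The Cayley submanifolds of~\cite{KM, Me} have $g \equiv 0$ or $g \equiv
\infty$. The difference is already visible over a totally geodesic
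$S^2$. There $\lambda^2$ has degree $-2$, so $E = \mathcal O(-1) \oplus
\mathcal O(-1)$ is the resolved conifold. The bundle $\lambda$ has no
nonzero holomorphic sections, and the construction of~\cite{Me} adds
nothing to~\cite{KM}.

\begin{cor} \label{equatorcor}
Over a totally geodesic $S^2 \subset S^4$, the following exist.
\begin{enumerate}
\item[(i)] An infinite-dimensional family of complete embedded Cayley
deformations of the subbundle $\lambda_+$.
\item[(ii)] For each $d \geq 1$, a complete embedded Cayley submanifold
with Euler characteristic $2d \, (1 + (d-1)^2)$.
\item[(iii)] An embedding $\C^3 \to \spm(S^4)$ which takes every
complex hypersurface, singular or not, to a Cayley subvariety. If the
hypersurface is algebraic, then the closure of its image is again a
Cayley subvariety.
\end{enumerate}
\end{cor}
\begin{proof}
The manifold $E$ is closed in $\spm(S^4)$, so smooth closed complex
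hypersurfaces of $E$ are complete embedded Cayley submanifolds.

(i) Let $(z, w)$ denote the two components of a point of $E$. Take the
graphs $w = \sum_{k=1}^m \phi_k z^k$, where $m$ is arbitrary and
$\phi_k$ lies in $H^0(\lambda^{1-k}) \cong \C^k$.

(ii) The complement of the zero section in $E$ is the punctured affine
cone over the quadric $\CP^1 \times \CP^1 \subset \CP^3$. Let $P$ be a
homogeneous polynomial of degree $d$ which cuts out a smooth curve $C$
on the quadric. Then $C$ has genus $(d-1)^2$. The surface $\{ P = 1 \}$
is closed in $E$, is smooth by Euler's identity, and is an unbranched
$d$-fold cover of the complement of $C$. Its Euler characteristic is $d
\, (4 - \chi(C))$.

(iii) Over the complement of a point of $S^2$, the variety $E$ is
isomorphic to $\C^3$. The closure of an algebraic hypersurface of
$\C^3$ is a hypersurface of $E$.
\end{proof}

Finally we show that the word ``ruled'' cannot be removed from part
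(iii) of Theorems~\ref{g2thm} and~\ref{cayleythm}. In
$\wedge^2_-(S^4)$, Karigiannis and Lotay~\cite{KLo} constructed a
coassociative fibration invariant under the standard
$\operatorname{SO}(3) \subset \operatorname{SO}(5)$. The orbits of this
group in $S^4$ have dimension at most two, so these coassociatives have
rank at most three. Only one of the two-dimensional orbits is minimal,
so by Theorem~\ref{g2thm} the generic one has rank three. In the \SP\
case there are many more.

\begin{prop} \label{rankthreeprop}
Let $C$ be a real analytic surface in the complement of the zero
section of $\spm(S^4)$. Suppose that $\pi|_C$ is an immersion with
nowhere vanishing mean curvature. Then $C$ is locally contained in a
Cayley submanifold which has rank three on a dense open set.
\end{prop}
\begin{proof}
The circle $e^{\theta R_1}$ preserves $\Phi$ and each fibre, and sweeps
out from $C$ an analytic $3$-fold. Every analytic $3$-fold in a \SP\
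manifold lies locally in a unique Cayley submanifold
$L$~\cite[Lemma~3.1]{RS}. By uniqueness the generator of the circle,
which is vertical and nonzero, is tangent to $L$. So $\pi|_L$ has rank
two or three near $C$. If the rank were identically two, $L$ would lie
over $\pi(C)$, contrary to Theorem~\ref{cayleythm}.
\end{proof}

\section{Conclusion} \label{conclusionsec}

For special Lagrangians in $T^*(S^n)$ and associatives in
$\wedge^2_-(X^4)$, the results above cover every submanifold whose
projection drops rank. In the other cases they cover all affine
subbundles, all $4$-folds of rank at most two, and all associatives of
rank at most one. We have not classified the coassociative and Cayley
submanifolds of rank three, or the associatives of rank two in
$\spi(S^3)$. Proposition~\ref{rankthreeprop} shows that the Cayley ones
can be prescribed along an essentially arbitrary analytic surface, so
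no description by minimal surfaces is possible there. We do not know
whether every one of them is invariant under a circle in the vertical
$\operatorname{Sp}(1)$.

Two other problems suggest themselves. The first is to list the doubly
austere pairs of dimension $p \geq 3$ with $\mu \neq 0$, as Ivey and
Karigiannis~\cite{IK} began to do for the corresponding pairs in
Euclidean space. The second is to extend Theorem~\ref{slagthm} to the
projective spaces, for which~\cite{II} treats the case $\mu = 0$ in
$\CP^n$. This would need a replacement for
Lemma~\ref{independencelem}.

\end{document}
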